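# Elliptic Hypergeometric Sum/Integrals, Macdonald Polynomials, and Montonen–Olive Duality on Lens Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a transformation formula for elliptic hypergeometric sum/integrals of type A, in which twisting the sum by a root of unity of order $k$ divides the dimension by $k$ and raises every parameter to the $k$th power. The formula implies that the lens space index of $\mathcal N=4$ super Yang–Mills theory is invariant under Montonen–Olive duality for all gauge groups of type A, all lens spaces and all fugacities. This confirms a prediction of Razamat and Willett.

*Key words:* elliptic hypergeometric integrals; Macdonald polynomials; shuffle algebras; S-duality

## 1 Introduction

Dualities of four-dimensional gauge theories have been a main source of elliptic hypergeometric identities since Dolan and Osborn [4] matched Seiberg duality with the integral transformations of Rains [23]. A second example is S-duality for $\mathcal N=2$ quiver theories. It corresponds to a transformation conjectured by Gadde, Rastelli, Razamat and Yan and proved by Rains and Rosengren [24]. The counterpart for finite sums is due to Langer, Schlosser and Warnaar [17], who derived it from the theta-function identity behind their proof of Kawanaka's conjecture. When the three-sphere is replaced by a lens space the integrals become sum/integrals [3], and in that setting Seiberg duality was established by Kels and Yamazaki [14, 15].

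The oldest of these dualities is that of Montonen and Olive [20], which replaces the gauge group $G$ of the $\mathcal N=4$ theory by its Langlands dual $G^\vee$. The index on the three-sphere depends only on the Lie algebra of $G$. It therefore gives identities only for non-simply-laced groups, see [9, 13, 29], and says nothing about the basic pair $SU(N)$, $PSU(N)$. Razamat and Willett [25] observed that on a lens space this pair does lead to a nontrivial identity, which they tested in low rank. To our knowledge no proof has been given.

Fix coprime positive integers $r$ and $s$. For $m\in\mathbb Z/r\mathbb Z$ the lens elliptic gamma function is
$$
\Gamma_m(x)=\prod_{\substack{i,j\ge1\\ i+sj\equiv -m}}\bigl(1-p^iq^j/x\bigr)\Big/\prod_{\substack{i,j\ge0\\ i+sj\equiv m}}\bigl(1-p^iq^jx\bigr),
$$
with congruences modulo $r$. For $r=1$ it is the usual elliptic gamma function $\Gamma(x;p,q)$. Let $\mathbf t=(t_1,t_2,p,q)$ have entries of modulus less than one, with $|pq|<|t_1t_2|$. Put $t_3=pq/t_1t_2$, $\mathbf t^k=(t_1^k,t_2^k,p^k,q^k)$ and
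$$
\Delta_m(x)=\frac{\Gamma_m(t_1x)\Gamma_m(t_2x)}{\Gamma_m(x)\Gamma_m(t_1t_2x)},\qquad C=\lim_{x\to1}\frac{\Delta_0(x)}{1-x}.
$$
For $\omega^r=1$ define
$$
I_{N,r}(\omega;\mathbf t)=\frac{C^N}{N!}\sum_{m\in(\mathbb Z/r\mathbb Z)^N}\omega^{m_1+\dots+m_N}\int_{\mathbb T^N}\prod_{i\ne j}\Delta_{m_j-m_i}(v_i/v_j)\,dv, \tag{1.1}
$$
where $dv$ is the normalised Haar measure on the torus. Our principal result is the following transformation, in which $s$ is the same on both sides.

**Theorem 1.1.** *Let $k$ divide $r$ and let $\omega$ be a primitive $k$th root of unity. Then*
$$
I_{N,r}(\omega;\mathbf t)=\begin{cases}I_{N/k,\,r/k}(1;\mathbf t^k)&\text{if }k\mid N,\\ 0&\text{otherwise.}\end{cases}
$$

The choice $N=r=k$ gives a closed evaluation in every dimension.

**Corollary 1.2.** *For $\omega$ a primitive $r$th root of unity,*
$$
I_{r,r}(\omega;\mathbf t)=(p^r;p^r)_\infty(q^r;q^r)_\infty\prod_{a=1}^3\Gamma(t_a^r;p^r,q^r).
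$$

For $r=2$, writing $f(x^{\pm1})=f(x)f(1/x)$, this reads
$$
\int_{\mathbb T}\left(\frac{\prod_{a=1}^3\Gamma_0(t_av^{\pm1})}{\Gamma_0(v^{\pm1})}-\frac{\prod_{a=1}^3\Gamma_1(t_av^{\pm1})}{\Gamma_1(v^{\pm1})}\right)dv=\frac1{(p^2;p^2)_\infty(q^2;q^2)_\infty}\prod_{a=1}^3\frac{\Gamma(t_a^2;p^2,q^2)}{\Gamma_0(t_a)^2}.
$$

To state the duality, expand
$$
F=\frac{(1-t_1)(1-t_2)(1-pq/t_1t_2)}{(1-p)(1-q)}
$$
in powers of $p$ and $q$, and let $F_l(\mathbf t)$ collect the terms $p^iq^j$ with $i+sj\equiv l \pmod r$. Let $G$ be a compact connected Lie group with complexified Lie algebra $\mathfrak g$. Suppose that $g,u\in G$ have commuting adjoint actions and that $\operatorname{Ad}(g)^r=1$. Let $\mathfrak g_l$ be the eigenspace of $\operatorname{Ad}(g)$ for the eigenvalue $e^{2\pi il/r}$, and set
$$
\mathcal E(g,u)=\exp\Biggl(\sum_{n\ge1}\frac1n\sum_{l\in\mathbb Z/r\mathbb Z}\bigl(\delta_{l,0}-F_l(\mathbf t^n)\bigr)\operatorname{tr}\bigl(\operatorname{Ad}(u)^n\mid\mathfrak g_l\bigr)\Biggr).
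$$
The *lens index* of $G$ is
$$
I_G=\sum_{[g]:\,g^r=1}\ \int_{C_G(g)}\mathcal E(g,u)\,du, \tag{1.2}
$$
a sum over conjugacy classes of Haar averages over centralisers. These centralisers may be disconnected. Weyl's integration formula gives $I_{U(N)}=I_{N,r}(1;\mathbf t)$. The index of [3, 25] is the case $s\equiv-1\pmod r$. We write $Z_d$ for the group of $d$th roots of unity.

**Conjecture 1.3** (Montonen–Olive duality, after Razamat and Willett). *For $s\equiv-1\pmod r$ and $N=dd'$,*
$$
I_{SU(N)/Z_d}=I_{SU(N)/Z_{d'}}.
$$

**Theorem 1.4.** *Conjecture 1.3 holds. More generally, $I_G=I_{G^\vee}$ for all coprime $r,s$ and every compact connected semisimple group $G$ whose simple factors are of type A.*

Section 4 also evaluates the index in each sector of 't Hooft flux, and proves the full $SL_2(\mathbb Z)$ duality in the presence of discrete theta angles. Groups of other types are not treated.

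The proof of Theorem 1.1 writes the generating function of the integrals (1.1) as the trace of a product of $r$ operators built from Macdonald polynomials. These are the operators of a quantum Knizhnik–Zamolodchikov (qKZ) system, and the twist by $\omega$ makes its step a root of unity. The product can then be diagonalised by Bethe equations in which all parameters occur to the $k$th power.

Several ingredients have precedents. Summing indices over the rank is the idea of the giant graviton expansion [10]. Our exchange operator is a form of the Fock space $R$-matrix, see [11, 19]. The Bethe ansatz through shuffle algebras is that of Feigin, Jimbo, Miwa and Mukhin [7], see also [1], and Bethe roots labelled by partitions appear in [28]. The spectral phenomenon at roots of unity was found for quiver varieties by Koroteev and Smirnov [16], following work of Etingof and Varchenko [5] on $p$-curvature. We prove the versions that we need, quoting only standard facts about Macdonald polynomials and the shuffle algebra.

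## 2 An exchange relation

### 2.1 Preliminary remarks

By continuity it suffices to prove Theorem 1.1 for algebraically independent $t_1,t_2$, so in algebraic arguments we treat them as indeterminates. The ground field $\mathbb K$ contains $t_1,t_2$, all roots of unity and further indeterminates $w_1,w_2,\dots$. Put
$$
h=t_1t_2,\qquad M=(1-t_1)(1-t_2).
$$

Let $\Lambda=\Lambda[X]$ be the ring of symmetric functions over $\mathbb K$, with power sums $\mathsf p_m$. We use plethystic notation, with $\Omega[X]=\exp\sum_{m\ge1}\mathsf p_m[X]/m$. Writing $V=v_1+\dots+v_N$ and $\bar V=v_1^{-1}+\dots+v_N^{-1}$, we set
$$
\xi(x)=\Omega[-Mx]=\frac{(1-x)(1-hx)}{(1-t_1x)(1-t_2x)}
$$
and
$$
d\mu_N=\frac{\Omega[N-MV\bar V]}{N!}\,dv=\frac1{N!}\Bigl(\frac{1-h}M\Bigr)^N\prod_{i\ne j}\xi(v_i/v_j)\,dv .
$$
Expanding the gamma functions shows that
$$
C^N\prod_{i\ne j}\Delta_{m_j-m_i}(v_i/v_j)=\Omega\Bigl[N-\sum_{i,j=1}^NF_{m_j-m_i}\,v_i/v_j\Bigr]. \tag{2.1}
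$$

### 2.2 Macdonald polynomials

The square $c=(i,j)$ of a Young diagram has weight $\chi_c=t_1^{j-1}t_2^{i-1}$. Let $H_\lambda$ be the modified Macdonald polynomial with parameters $t_1,t_2$, and let $D_mf$ be the coefficient of $v^m$ in $\Omega[-vX]f[X+M/v]$. Then [12, 18]
$$
D_0H_\lambda=\Bigl(1-M\sum_{c\in\lambda}\chi_c\Bigr)H_\lambda,\qquad \mathsf p_1H_\lambda=\sum_c d_{\lambda,c}H_{\lambda+c}.
$$
The second sum is over the squares that can be added to $\lambda$, and every $d_{\lambda,c}$ is nonzero. Since $[D_0,\mathsf p_1]=MD_1$, we have $D_1H_\lambda=-\sum_c\chi_c\,d_{\lambda,c}H_{\lambda+c}$.

Define an operator $\pi(T)$ on $\Lambda$ by
$$
\pi(T)H_\lambda=\prod_{c\in\lambda}\frac{1-T\chi_c}{1-hT\chi_c}\,H_\lambda .
$$
It has an integral representation of the kind studied in [6].

**Proposition 2.1.** *Let $\Pi(T)=(T;t_1)_\infty(t_2T;t_2)_\infty$. As power series in $T$,*
$$
\pi(T)f=\Pi(T)\sum_{N\ge0}T^N\int_{\mathbb T^N}\Omega[-VX]\,f[X+M\bar V]\,d\mu_N .
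$$

*Proof.* Let $\mathcal D_Nf$ denote the $N$th integral. After symmetrisation, $D_m\mathcal D_{N-1}-h^m\mathcal D_{N-1}D_m$ is given by the integral for $\mathcal D_N$ with the extra factor
$$
\frac M{1-h}\sum_{i=1}^Nv_i^{-m}\Biggl(\prod_{j\ne i}\frac1{\xi(v_i/v_j)}-h^m\prod_{j\ne i}\frac1{\xi(v_j/v_i)}\Biggr).
$$
Because $\xi(1/hx)=\xi(x)$, this factor is minus the sum of the residues of $x^{-m-1}\prod_j\xi(x/v_j)^{-1}$ at the points $v_i$ and $v_i/h$. It thus equals $0$ for $m=0$ and $M\bar V$ for $m=1$. (The first evaluation is a degenerate case of the Kajihara–Noumi identity [17, (1.3)].) Hence
$$
[D_0,\mathcal D_N]=0,\qquad[\mathcal D_N,\mathsf p_1]=D_1\mathcal D_{N-1}-h\,\mathcal D_{N-1}D_1 .
$$
The eigenvalues of $D_0$ are distinct, so $\sum_NT^N\mathcal D_N$ acts on $H_\lambda$ by a scalar $e_\lambda$. The second relation says that $(1-hT\chi_c)e_{\lambda+c}=(1-T\chi_c)e_\lambda$.

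It remains to find $e_\varnothing=\sum_NT^N\int d\mu_N$. The Cauchy identity and the torus orthogonality of Hall–Littlewood polynomials with parameter $t_1$ [18] give
$$
\int d\mu_N=\sum_{l(\lambda)\le N}\frac{t_2^{|\lambda|}}{(t_1;t_1)_{N-l(\lambda)}}.
$$
Summing over $N$ yields $e_\varnothing=1/\Pi(T)$. ∎

### 2.3 The shuffle algebra

Let $(\kappa_1,\kappa_2,\kappa_3)=(t_1,t_2,1/h)$ and
$$
\zeta(x)=\frac{(1-\kappa_1x)(1-\kappa_2x)(1-\kappa_3x)}{x(1-x)}.
$$
Both $\zeta(x)$ and $\zeta(1/x)$ are asymptotic to $x$ as $x\to\infty$. The shuffle product of symmetric Laurent polynomials $A$ and $A'$, in $d$ and $d'$ variables, is
$$
A*A'=\sum_{\substack{I\subseteq\{1,\dots,d+d'\}\\ |I|=d}}A(x_I)A'(x_{I^c})\prod_{i\in I,\ j\notin I}\zeta(x_i/x_j).
$$
Let $\mathcal A=\bigoplus_d\mathcal A_d$ be the algebra generated by the Laurent polynomials in one variable. Its part in $d$ variables consists of the elements
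$$
\operatorname{Sh}(Q)=\sum_{\sigma\in\mathfrak S_d}\sigma\Bigl(Q\prod_{i<j}\zeta(x_i/x_j)\Bigr),\qquad Q\in\mathbb K[x_1^{\pm1},\dots,x_d^{\pm1}],
$$
so it is closed under multiplication by symmetric Laurent polynomials. For $g\in\mathcal A_1$ we write $A\langle g\rangle=A\prod_ig(x_i)$. The map $A\mapsto A\langle g\rangle$ is an algebra endomorphism.

We use four facts. The first, and the relation for $Q_2$, are immediate from the definition. The rest is standard, see [8, 21, 22, 26, 27].

**(A1)** Elements of $\mathcal A$ satisfy the *wheel conditions*: they vanish when $(x_1,x_2,x_3)=(x,\kappa_ix,\kappa_i\kappa_jx)$ with $i\ne j$.

**(A2)** If $P$ is symmetric then $\operatorname{Sh}(PQ_2)=0$ and $\operatorname{Sh}(PQ_3)=0$, where
$$
Q_2=(x_1-t_1x_2)(x_1-t_2x_2)(x_2-hx_1),\qquad Q_3=\frac{x_2}{x_3}-\frac{x_3}{x_2}-\frac{x_1}{x_2}+\frac{x_2}{x_1}.
$$

**(A3)** The rule $g\cdot H_\lambda=\sum_cg(\chi_c)d_{\lambda,c}H_{\lambda+c}$ for $g\in\mathcal A_1$ makes $\Lambda$ a left $\mathcal A$-module.

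**(A4)** There are commuting elements of $\mathcal A_m$, $m\ge1$, again denoted by $\mathsf p_m$, that act on $\Lambda$ as multiplication by the power sums. Each is homogeneous of degree zero. If $e$ of its variables, $0<e<m$, are multiplied by $y$, then $\mathsf p_m$ has degree less than $e(m-e)$ in $y$.

By (A4) we regard $\Lambda$ as a subalgebra of $\mathcal A$. The next lemma is a form of a result of [7].

**Lemma 2.2.** *Let $a=1-x/w$ and $b=1-hx/w$. Then $\mathcal A\langle b\rangle\subseteq\Lambda\langle b\rangle*\mathcal A\langle a\rangle$.*

*Proof.* By scaling we may take $w=1$. Let $\mathcal J$ be the annihilator of $1\in\Lambda$, so that $\mathcal A=\Lambda\oplus\mathcal J$. We claim that the left ideal $\mathcal J$ is generated by $\mathcal J_1=a\mathcal A_1$ and $A_2=\operatorname{Sh}\bigl((x_1-t_1)(x_1-t_2)\bigr)$.

Granting this, note that $\mathcal J_1\langle b\rangle\subseteq\mathcal A_1\langle a\rangle$. Moreover,
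$$
(x_1-t_1)(x_1-t_2)b(x_1)b(x_2)-(1-h)Q_2
$$
is divisible by $a(x_2)$, so $A_2\langle b\rangle\in\mathcal A_1*\mathcal A_1\langle a\rangle$. Since $\mathcal A_1=b\mathcal A_1+a\mathcal A_1$, we obtain $\mathcal J\langle b\rangle\subseteq\mathcal A\langle b\rangle*\mathcal A_{>0}\langle a\rangle$. The lemma follows by induction on the number of variables.

For the claim, let $d\ge2$ and let $\phi$ be a linear form on $\mathcal A_d$ that vanishes on $\mathcal A_1*\mathcal J_{d-1}$, and also on $A_2$ if $d=2$. It suffices to show that such forms span a space of dimension at most the number of partitions of $d$, since that is the codimension of $\mathcal J_d$. For $\lambda\vdash d-1$ put $\phi_\lambda(g)=\phi(g*A)$, where $A\cdot1=H_\lambda$. These forms determine $\phi$.

Fix $\mu\vdash d-2$. For each square $c$ addable to $\mu$ put $\psi_c(g)=d_{\mu,c}\,\phi_{\mu+c}\bigl(Q_2(x,\chi_c)g\bigr)$. The first relation in (A2), with $P=g(x_1)g'(x_2)+g'(x_1)g(x_2)$, gives
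$$
\sum_c\bigl(\psi_c(g)g'(\chi_c)+\psi_c(g')g(\chi_c)\bigr)=0.
$$
Thus $\psi_c(g)=\sum_{c'}\gamma_{cc'}g(\chi_{c'})$ for an antisymmetric matrix $\gamma$. This has two consequences.

1. The form $\phi_{\mu+c}$ is a combination of evaluations at the weights of the other squares $c'$ addable to $\mu$ and at the three points $\kappa_j\chi_c$.
2. The coefficient at $\chi_{c'}$ in $\phi_{\mu+c}$ determines the coefficient at $\chi_c$ in $\phi_{\mu+c'}$.

The required bound follows once we show that, for $\lambda=\mu+c$, a point $\kappa_j\chi_c$ occurs in $\phi_\lambda$ only if it is the weight of a square addable to $\lambda$. For $d=2$ this is the condition $\phi(A_2)=0$, so let $d\ge3$.

Suppose that $\lambda=\eta+c'+c$ with $\chi_c=\kappa_i\chi_{c'}$, $i\in\{1,2\}$, and let $j\ne i$. Apply $\phi$ to $\operatorname{Sh}(PQ_3)*A=0$, where $A\cdot1=H_\eta$. The result is a finite combination of values of $PQ_3$, and we choose $P$ to isolate the set $\{\kappa_j\chi_c,\chi_c,\chi_{c'}\}$. Only the ordering $(x_1,x_2,x_3)=(\kappa_j\chi_c,\chi_c,\chi_{c'})$ contributes, because $x_3$ and then $x_2$ must be weights of addable squares. There $Q_3=\kappa_i-\kappa_i^{-1}-\kappa_j+\kappa_j^{-1}\ne0$. Hence $\kappa_j\chi_c$ does not occur in $\phi_\lambda$.

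If the square to the right of $c$ is not addable, this argument applies with $i=2$ and excludes $\kappa_1\chi_c$ and $\kappa_3\chi_c$. If the square below $c$ is not addable, it applies with $i=1$. If both are addable then $\lambda$ has a second removable square, and statement 1 for that square excludes $\kappa_3\chi_c$. ∎

### 2.4 Exchanging two parameters

For a list $w=(w_1,\dots,w_n)$ put
$$
f_j(x)=\prod_{i\le j}(1-x/w_i)\prod_{i>j}(1-hx/w_i),\qquad0\le j\le n,
$$
and define a linear map $\iota_w:\Lambda[X_0,\dots,X_n]\to\mathcal A$ by
$$
\iota_w\bigl(P_0[X_0]\cdots P_n[X_n]\bigr)=P_0\langle f_0\rangle*\dots*P_n\langle f_n\rangle .
$$
On $\Lambda[X_0,X_1,X_2]$ define
$$
R(T)f=\bigl(\pi(T)f[X_0,X_1+X,X_2]\bigr)\Big|_{X=X^\circ},\qquad X^\circ=X_0-(1+h)X_1+hX_2, \tag{2.2}
$$
where $\pi(T)$ acts on the alphabet $X$. This operator preserves the degree and has poles only at $hT\chi_c=1$. Since $\pi(1)$ is the projection onto the constants,
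$$
R(1)=1. \tag{2.3}
$$

**Proposition 2.3.** *We have $\iota_{(w_1,w_2)}=\iota_{(w_2,w_1)}\circ R(w_2/w_1)$.*

*Proof.* Write $\iota=\iota_{(w_1,w_2)}$, $\iota'=\iota_{(w_2,w_1)}$ and $T=w_2/w_1$. Let $W_d$ be the space of symmetric Laurent polynomials in $d$ variables that satisfy the wheel conditions and have the following two properties.

(a) They vanish at $(x_1,x_2)=(w_i,w_i/h)$ for $i=1,2$.

(b) If $e\ge1$ variables are multiplied by $y$, all exponents of $y$ lie strictly between $-e(d-e)$ and $e(d-e)+2e$.

*Step 1: $\iota$ and $\iota'$ map the degree $d$ part of $\Lambda[X^\circ]$ into $W_d$.* Consider a term of a shuffle product at the point in (a). It vanishes unless $x_1$ lies in a factor carrying $1-hx/w_i$ and $x_2$ in a factor carrying $1-x/w_i$. But then the term contains $\zeta(x_1/x_2)=\zeta(h)=0$.

By (A4), the weak form of (b) holds for every $\iota(f)$, and the extreme exponents come only from terms in which no $\mathsf p_m$ has both scaled and unscaled variables. Write
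$$
f[X_0+h^2Y,X_1+hY,X_2+Y]=\sum f'[Y]\,f''[X_0,X_1,X_2].
$$
Up to a monomial, the top coefficient is then the sum, over $\deg f'=e$, of $f'$ in the scaled variables times $\iota(f'')$ in the others. The bottom coefficient arises in the same way from $f[X_0+Y,X_1+Y,X_2+Y]$. Both substitutions fix $X^\circ$, so both coefficients vanish for $f\in\Lambda[X^\circ]$. The same holds for $\iota'$.

*Step 2: $\dim W_d$ is at most the number of partitions of $d$.* We use the filtration of [6]. For $\mu\vdash d$ and $A\in W_d$, let $A_\mu(y_1,y_2,\dots)$ be obtained by specialising the variables to the strings $y_i,y_i/h,\dots,y_i/h^{\mu_i-1}$. Assume that $A_\nu=0$ for all $\nu$ lexicographically larger than $\mu$, and let $i<j$.

Once the $i$th string is specialised, the wheel conditions give $2(\mu_i-1)$ zeros in each remaining variable, namely $t_ay_i/h^l$ with $a=1,2$ and $1\le l<\mu_i$. These yield $2(\mu_i-1)\mu_j$ linear factors of $A_\mu$ in $y_i,y_j$. Also, $A_\mu$ vanishes when a member of the $j$th string equals $hy_i$ or $y_i/h^{\mu_i}$, since the two strings can then be regrouped to give a larger partition. This yields $2\mu_j$ further factors. Finally, (a) yields $2(\mu_i-1)$ linear factors in $y_i$ alone.

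In total, these factors have degree $2\mu_i(d-\mu_i)+2\mu_i-2$ in $y_i$, which is the full range allowed by (b). So $A_\mu$ is determined up to a scalar. As $A_{(1^d)}=A$, the bound follows.

*Step 3: identification of the operator.* Put $\epsilon(A)=A(w_2x_1,w_2x_2,\dots)\cdot1\in\Lambda$, and let $\Theta$ be the invertible operator multiplying $H_\lambda$ by $\prod_{c\in\lambda}(1-h\chi_c)(1-hT\chi_c)$. The first square added to the empty partition has weight $1$. Hence (A3) gives
$$
\epsilon\iota'(f)=\Theta f[X,0,0],\qquad\epsilon\iota\bigl(P[X_1]\bigr)=\Theta\,\pi(T)P. \tag{2.4}
$$
By the first formula $\iota'$ is injective on $\Lambda[X^\circ]$, so by Steps 1 and 2 it maps this ring onto $\bigoplus_dW_d$. There is therefore an operator $R'$ on $\Lambda[X^\circ]$ with $\iota=\iota'R'$.

Extend $R'$ linearly over $\Lambda[X_0,X_2]$. The relation $\iota=\iota'R'$ persists, because the two lists have the same $f_0$ and $f_2$. Since $X_1=(X_0+hX_2-X^\circ)/(1+h)$, we have
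$$
R'\,\Omega[YX_1]=\Omega[YX_1]\,K[Y,X^\circ]
$$
for some series $K$. Setting $X_1=X_2=0$ and using (2.4) gives $K[Y,X]=\pi(T)\Omega[YX]$. Thus $R'=R(T)$. ∎

## 3 Proof of Theorem 1.1

### 3.1 Preliminary remarks

Let $n=s+1$, let $z$ be an indeterminate, and let $\mathcal H=\bigoplus_d\mathcal H_d=\Lambda[X_0,\dots,X_s]$, with scalars extended to contain $z^{\pm1}$. For $1\le j\le s$ define $R_j(T)$ on $\mathcal H$ by applying (2.2) to $(X_{j-1},X_j,X_{j+1})$ and then setting $X_n=zX_0$. Put
$$
Sf=f[X_s/z,X_0,\dots,X_{s-1}],\qquad B(T)=R_s(T)S .
$$
The theorem will follow from two properties of $B(T)$.

**Proposition 3.1.** *Let $p=h\rho$ and $q=\rho^s/z$. As power series in $\rho$ and in variables $T_i$, $i\in\mathbb Z/r\mathbb Z$,*
$$
\sum_{d\ge0}\rho^{rd}\operatorname{Tr}_{\mathcal H_d}B(T_r)\cdots B(T_1)=\frac{\prod_{i=1}^r\Pi(T_i)}{(p^r;p^r)_\infty(q^r;q^r)_\infty}\sum_{N\ge0}\frac{C^N}{N!}\sum_mT_{m_1}\cdots T_{m_N}\int_{\mathbb T^N}\prod_{i\ne j}\Delta_{m_j-m_i}(v_i/v_j)\,dv .
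$$

**Proposition 3.2.** *Let $\omega$ have order $k$, coprime to $s$. On $\mathcal H_d$, the characteristic polynomial of $B(\omega^kT)\cdots B(\omega^2T)B(\omega T)$ is obtained from that of $B(T)$ by the substitution*
$$
(t_1,t_2,z,T)\mapsto(t_1^k,t_2^k,z^k,T^k).
$$

*Proof of Proposition 3.1.* By Proposition 2.1, $B(T)\rho^{\deg}$ is obtained by applying $\Pi(T)\sum_NT^N\int d\mu_N$ to the operator
$$
f\mapsto\Omega[-VX^\circ]\,f\Bigl[\frac\rho z\bigl(X_s+X^\circ+M\bar V\bigr),\rho X_0,\dots,\rho X_{s-1}\Bigr], \tag{3.1}
$$
where now $X^\circ=X_{s-1}-(1+h)X_s+hzX_0$. We compute the trace of a product of $r$ such operators, with alphabets $V_1,\dots,V_r$.

This product acts separately on the power sums of each degree, by an affine substitution followed by multiplication by the exponential of a linear form. If a matrix $L$ and a vector $c$ are $O(\rho)$, multivariate Lagrange inversion gives
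$$
\sum_\alpha[y^\alpha]\,e^{\ell(y)}(Ly+c)^\alpha=\frac{e^{\ell(y^*)}}{\det(1-L)},\qquad y^*=Ly^*+c .
$$
We therefore need a determinant and a fixed point.

On first power sums, the linear part $L$ of (3.1) satisfies $\det(1-xL)=(1-px)(1-qx^s)$. Since $\gcd(r,s)=1$, this gives $\det(1-L^r)=(1-p^r)(1-q^r)$. The power sums of all degrees together contribute $1/(p^r;p^r)_\infty(q^r;q^r)_\infty$.

A fixed point is an $r$-periodic sequence $X^{(i)}$ in which $X^{(i-1)}$ arises from $X^{(i)}$ by the substitution in (3.1) with $V=V_i$. Put $Y_i=X_0^{(i)}$, so that $X_j^{(i)}=\rho^jY_{i+j}$, and let $E$ be the shift $i\mapsto i+1$. Then
$$
(1-pE)(1-qE^s)Y_{i-1}=\frac\rho zM\bar V_i,\qquad X^{\circ(i)}=\frac z\rho\bigl(pE+qE^s-(1+1/h)pqE^{s+1}\bigr)Y_{i-1}.
$$
It follows that
$$
M\bar V_i+X^{\circ(i)}=\frac{M(1-t_3E^{s+1})}{(1-pE)(1-qE^s)}\,\bar V_i=\sum_{l\in\mathbb Z/r\mathbb Z}F_l\,\bar V_{i+l}.
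$$
Hence the factor $\prod_i\Omega[-V_iX^{\circ(i)}]$ combines with the measures $d\mu_{N_i}$ to give (2.1), where $N_i$ of the labels $m_j$ equal $i$. There are $N!/\prod_iN_i!$ such labellings. ∎

### 3.2 Bethe roots

Let $w=(w_1,\dots,w_n)$ consist of independent indeterminates. The Bethe equations are
$$
f_n(x_i)\prod_{j\ne i}\zeta(x_j/x_i)=z\,f_0(x_i)\prod_{j\ne i}\zeta(x_i/x_j),\qquad1\le i\le d. \tag{3.2}
$$
They are symmetric in $w$. We call a solution *nondegenerate* if every factor in (3.2) is finite and nonzero.

**Lemma 3.3.** *For each $n$-tuple $\boldsymbol\lambda$ of partitions of total size $d$ there is a nondegenerate solution in $\mathbb K[[z]]$ whose entries at $z=0$ are the numbers $w_\alpha\chi_c$, $c\in\lambda^{(\alpha)}$.*

*Proof.* Index the variables by squares. Let $n_c$ count the squares of the same partition lying weakly below and weakly to the right of $c$, and put $x_c=w_\alpha\chi_c(1+z^{n_c}\eta_c)$.

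Consider the equation for $c$. On the left, the factors vanishing at $z=0$ come from the squares $c-(1,0)$, $c-(0,1)$ and $c+(1,1)$, and from $f_n$ if $c=(1,1)$. On the right they come from $c+(1,0)$, $c+(0,1)$ and $c-(1,1)$. Each is a nonzero constant times $z^{n_e}(\eta_e+O(z))$, where $e$ is whichever of the two squares lies further from the corner, and $e=c$ for the factor $f_n$.

Set $n_e=0$ and $\eta_e=1$ for absent squares. Then $n_c+n_{c+(1,1)}-n_{c+(1,0)}-n_{c+(0,1)}=1$, so the equation becomes
$$
\frac{\eta_c\,\eta_{c+(1,1)}}{\eta_{c+(1,0)}\,\eta_{c+(0,1)}}=\gamma_c+O(z),\qquad\gamma_c\in\mathbb K^*.
$$
The coefficients of the error term are Laurent polynomials in the $\eta_e$. The monomials on the left define a unitriangular change of coordinates, so iteration gives a solution with every $\eta_c$ a unit. The description of the vanishing factors shows that it is nondegenerate. ∎

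Now fix a primitive $k$th root of unity $\tau$. Apply the lemma with $t_1,t_2,w,z$ replaced by their $k$th powers. Let $\mathcal O_{\boldsymbol\lambda}\subset\mathbb K[[z]]^d$ be the set of the $k^d$ points $x$ for which $(x_1^k,\dots,x_d^k)$ is the resulting solution.

A *weight* for $w$ on $\mathcal O_{\boldsymbol\lambda}$ is a nowhere vanishing function $\mathsf m$ such that, for every $i$,
$$
\frac{\mathsf m(x_1,\dots,\tau x_i,\dots,x_d)}{\mathsf m(x)}=z\,\frac{f_0(x_i)}{f_n(\tau x_i)}\prod_{j\ne i}\frac{\zeta(x_i/x_j)}{\zeta(x_j/\tau x_i)}. \tag{3.3}
$$
Weights exist. Indeed, shifting $x_i$ and $x_j$ in either order gives the same factor. Furthermore, $\prod_{l=1}^k\zeta(\tau^lx)$ is $(-1)^{k-1}$ times $\zeta$ with $x,t_1,t_2$ raised to the $k$th power. Thus $k$ shifts of $x_i$ give the factor $1$, by the Bethe equations for the $k$th powers.

For $A\in\mathcal A_d$ put
$$
\varphi_{\mathsf m}(A)=\sum_{x\in\mathcal O_{\boldsymbol\lambda}}\mathsf m(x)A(x).
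$$
Let $A\in\mathcal A_{d-1}$ and $g\in\mathcal A_1$. Replacing $x_i$ by $\tau x_i$ in the $i$th term of the shuffle product and using (3.3), we find
$$
\varphi_{\mathsf m}\bigl(A*(g(x)f_n)\bigr)=z\,\varphi_{\mathsf m}\bigl((g(\tau x)f_0)*A\bigr). \tag{3.4}
$$
Elements of $\Lambda\subset\mathcal A$ are homogeneous of degree zero. Repeated use of (3.4) therefore shows that $\varphi_{\mathsf m}\iota_w(f)$ is unchanged when $X_n$ is replaced by $zX_0$ in $f$.

**Lemma 3.4.** *Choose one weight on each $\mathcal O_{\boldsymbol\lambda}$. The forms $\varphi_{\mathsf m}\iota_w$ are a basis of the dual of $\mathcal H_d$ over $\mathbb K((z))$.*

*Proof.* Their number is $\dim\mathcal H_d$. Suppose that a combination $\varphi$ of the $\varphi_{\mathsf m}$ vanishes on $\iota_w(\mathcal H_d)$. Let $\mathcal M=\mathcal A\langle f_0\rangle*\dots*\mathcal A\langle f_n\rangle$, a vector space over $\mathbb K$. Applying Lemma 2.2 from left to right gives
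$$
\mathcal M=\Lambda\langle f_0\rangle*\dots*\Lambda\langle f_{n-1}\rangle*\mathcal A\langle f_n\rangle .
$$
Together with (3.4) this implies $\varphi(\mathcal M_d)\subseteq z\,\varphi(\mathcal M_d)$. The $z$-adic valuation is bounded below on $\varphi(\mathcal M_d)$, so $\varphi(\mathcal M_d)=0$.

Now $\mathcal M_d$ contains every symmetric multiple of
$$
\prod_if_0(x_i)\prod_{i\ne j}(1-x_i/x_j)\zeta(x_i/x_j),
$$
and by nondegeneracy this function has no zero on any $\mathcal O_{\boldsymbol\lambda}$. No two points of these sets are permutations of each other, so symmetric polynomials separate them. Hence the combination $\varphi$ is trivial. ∎

### 3.3 Proof of Proposition 3.2

Take $\tau=\omega^s$, which has order $k$. The group $\mathfrak S_n\ltimes\mathbb Z^n$ acts on lists $w$ by permuting the entries and multiplying them by powers of $\tau$. It is generated by the adjacent transpositions $\sigma_j$ and by
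$$
\varrho:w\mapsto(w_2,\dots,w_n,\tau w_1).
$$
Attach operators on $\mathcal H_d$ to words in these generators by
$$
U_{\sigma_j}(w)=R_j(w_{j+1}/w_j),\qquad U_{\varrho^{\pm1}}(w)=S^{\pm1},\qquad U_{u'u}(w)=U_{u'}(uw)U_u(w).
$$

*Generic $w$.* The sets $\mathcal O_{\boldsymbol\lambda}$ serve for every list in the orbit of $w$, because the $w_i^k$ are only permuted. If $\mathsf m$ is a weight for $w$, put
$$
\sigma_j\mathsf m=\mathsf m,\qquad\varrho\,\mathsf m=\mathsf m\prod_{i=1}^d\frac{1-x_i/w_1}{1-hx_i/\tau w_1}.
$$
By (3.3) these are weights for $\sigma_jw$ and $\varrho w$. For every word $u$ we have
$$
\varphi_{\mathsf m}\,\iota_w=\varphi_{u\mathsf m}\,\iota_{uw}\,U_u(w). \tag{3.5}
$$
For $u=\sigma_j$ this is Proposition 2.3, multiplied by the factor common to $f_{j-1},f_j,f_{j+1}$. For $u=\varrho$, use (3.4) to move the first shuffle factor to the end, and note that the polynomial $f_{j-1}$ of the list $\varrho w$ is $f_j\,(1-hx/\tau w_1)/(1-x/w_1)$.

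The weight $u\mathsf m$ depends only on the net number of times each entry has been carried round by $\varrho$, and so only on the group element $u$. By (3.5) and Lemma 3.4, the same is true of $U_u(w)$.

Let $\theta$ be the translation $(k,0,\dots,0)\in\mathbb Z^n$. It fixes $w$ and multiplies $\mathsf m$ by
$$
\prod_{i=1}^d\frac{1-x_i^k/w_1^k}{1-h^kx_i^k/w_1^k},
$$
which is constant on $\mathcal O_{\boldsymbol\lambda}$. The reciprocals of these constants are therefore the eigenvalues of $U_\theta(w)$. Comparison with the case $k=1$ gives the following statement.

(∗) *The characteristic polynomial of $U_\theta(w)$ is obtained from the one for $k=1$ by raising $t_1,t_2,z,w_1,\dots,w_n$ to the $k$th power.*

*Special $w$.* All operators $U_u(w)$ are rational in $w$. By the location of the poles of $R(T)$, they are regular on the orbit of
$$
w^0=(\omega,\omega^2,\dots,\omega^s,\omega^s/T).
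$$
Thus (∗), and the independence of the choice of word, remain valid there. The element $u=\sigma_s\varrho$ sends $(w_1,\dots,w_s,w_n)$ to $(w_2,\dots,w_s,\tau w_1,w_n)$, and $U_u(w)=B(\tau w_1/w_n)$. So $u^k$ fixes $w^0$ and
$$
U_{u^k}(w^0)=B(\omega^kT)\cdots B(\omega T).
$$

Let $\Sigma$ be the stabiliser of $w^0$ in the subgroup $\mathfrak S_s\ltimes\mathbb Z^s$ acting on the first $s$ entries. The map $u'\mapsto U_{u'}(w^0)$ is a representation of $\Sigma$. As $\omega$ is a power of $\tau$, a translation carries $w^0$ to $(1,\dots,1,\omega^s/T)$, whose stabiliser is $\mathfrak S_s\ltimes(k\mathbb Z)^s$. At that point $\mathfrak S_s$ acts trivially, by (2.3). Hence the representation of $\Sigma$ factors through the homomorphism that adds the coordinates of the translation part.

This sum is $k$ for both $u^k$ and $\theta$, so
$$
B(\omega^kT)\cdots B(\omega T)=U_\theta(w^0).
$$
For $k=1$ the same argument gives $B(T)=U_\theta(1,\dots,1,1/T)$. The entries of $w^0$ have $k$th powers $(1,\dots,1,1/T^k)$, so the proposition follows from (∗). ∎

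### 3.4 Proof of Theorem 1.1

Put $T_i=\omega^iT$ in Proposition 3.1. The operator under the trace is the $(r/k)$th power of the product in Proposition 3.2. The left-hand side therefore equals the left-hand side for $r/k$ in place of $r$, with all $T_i=T$, and with $t_1,t_2,z,\rho,T$ raised to the $k$th power. This substitution sends $\mathbf t$ to $\mathbf t^k$.

The two prefactors on the right also agree, because
$$
\prod_{i=1}^r\Pi(\omega^iT)=\bigl((T^k;t_1^k)_\infty(t_2^kT^k;t_2^k)_\infty\bigr)^{r/k}.
$$
Consequently
$$
\sum_{N\ge0}T^NI_{N,r}(\omega;\mathbf t)=\sum_{N\ge0}T^{kN}I_{N,r/k}(1;\mathbf t^k)
$$
as power series in $T,p,q$. Each coefficient of $T$ is holomorphic in $(p,q)$ on the connected domain $|p|,|q|<1$, $|pq|<|t_1t_2|$. The identity thus holds throughout that domain. ∎

## 4 Montonen–Olive duality

### 4.1 't Hooft fluxes

For $\alpha,\beta\in Z_N$ let
$$
J(\alpha,\beta)=\sum_{[g]:\,g^r=\alpha}\ \int_{ugu^{-1}=\beta g}\mathcal E(g,u)\,du .
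$$
Here $g,u\in SU(N)$, and the integral is the Haar average over a coset of the centraliser of $g$, or zero if no such $u$ exists. This is the index in the sector with 't Hooft flux $(\alpha,\beta)$.

For roots of unity $\omega,\beta$ put $\varepsilon_N(\omega,\beta)=-1$ if $N$, $r$ and the orders of $\omega$ and $\beta$ all have the same positive $2$-adic valuation, and $\varepsilon_N(\omega,\beta)=1$ otherwise. For $l\mid N$ put
$$
\mathcal B_l=\begin{cases}\dfrac1{rC}\,I_{N/l,\,r/l}(1;\mathbf t^l)&\text{if }l\mid r,\\[2mm] 0&\text{otherwise.}\end{cases}
$$

**Proposition 4.1.** *For $\alpha=e^{2\pi ia/N}$,*
$$
J(\alpha,\beta)=\sum_{\omega\in Z_N}\omega^a\hat J(\omega,\beta),\qquad\hat J(\omega,\beta)=\varepsilon_N(\omega,\beta)\,\mathcal B_{\operatorname{ord}(\omega,\beta)},
$$
*where $\operatorname{ord}(\omega,\beta)$ is the order in $Z_N\times Z_N$. In particular, $\hat J(\omega,\beta)=\hat J(\beta,\omega)$.*

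This symmetry between electric and magnetic flux is S-duality in the form used by Vafa and Witten [30].

*Proof.* Write $g=e^{2\pi ia/Nr}\tilde g$, so that $\tilde g^r=1$. Let $\mathcal V_i$ be the eigenspace of $\tilde g$ for the $i$th power of $e^{2\pi\sqrt{-1}/r}$, and let $N_i=\dim\mathcal V_i$. The condition $\det g=1$ is $a+\sum_iiN_i\equiv0\pmod r$. We impose it by the factor $\frac1r\sum_{\omega\in Z_r}\omega^{a+\sum iN_i}$.

Let $k$ be the order of $\beta$. An element $u$ exists precisely when $k\mid r$ and $N_{i+r/k}=N_i$ for all $i$. If $k\nmid r$, both sides of the asserted formula vanish. Otherwise $(N_0,\dots,N_{r/k-1})$ defines a class $[g']$ in $U(N/k)$ with $(g')^{r/k}=1$, and
$$
\sum_{i=0}^{r-1}iN_i=k\sum_{i=0}^{r/k-1}iN_i+e,\qquad e=\frac{Nr(k-1)}{2k}.
$$

We may average over $u\in U(N)$ and replace $\mathfrak{sl}_N$ by $\mathfrak{gl}_N$, provided that we divide by $C$. The element $u$ permutes the $\mathcal V_i$ in cycles of length $k$, so $\operatorname{tr}(\operatorname{Ad}(u)^n\mid\mathfrak g_l)=0$ unless $k\mid n$. The restriction $u'$ of $u^k$ to $\mathcal V_0\oplus\dots\oplus\mathcal V_{r/k-1}$ is Haar distributed on the centraliser of $g'$. With $\mathfrak g'=\mathfrak{gl}_{N/k}$ we have
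$$
\operatorname{tr}\bigl(\operatorname{Ad}(u)^{kn}\mid\mathfrak g_l\bigr)=k\operatorname{tr}\bigl(\operatorname{Ad}(u')^n\mid\mathfrak g'_{l\bmod r/k}\bigr).
$$
Thus $\mathcal E(g,u)$ becomes $\mathcal E(g',u')$, taken with $r/k$ and $\mathbf t^k$. It follows that
$$
J(\alpha,\beta)=\frac1{rC}\sum_{\omega\in Z_r}\omega^{a+e}\,I_{N/k,\,r/k}(\omega^k;\mathbf t^k).
$$

Put $l=k\operatorname{ord}(\omega^k)=\operatorname{ord}(\omega,\beta)$. By Theorem 1.1 the last factor vanishes unless $\omega\in Z_N$, and then equals $I_{N/l,r/l}(1;\mathbf t^l)$. Finally, $\omega^e=1$ for odd $k$, while $\omega^e=(\omega^{r/2})^{N/k}$ for even $k$. So $\omega^e=-1$ exactly when $k$ is even and both $N/k$ and $r/\operatorname{ord}\omega$ are odd. Since $k\mid r$ and $\operatorname{ord}\omega\mid N$, this says that $\omega^e=\varepsilon_N(\omega,\beta)$. ∎

### 4.2 Proof of Theorem 1.4

Write $G=\tilde G/Z$, where $\tilde G=\prod_cSU(N_c)$ and $Z\subseteq\prod_cZ_{N_c}$. The centre of $\tilde G$ carries the perfect symmetric pairing
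$$
\langle\alpha,\omega\rangle=\prod_c\omega_c^{a_c},\qquad\alpha_c=e^{2\pi ia_c/N_c},
$$
and $G^\vee\cong\tilde G/Z^\perp$. Define $J$ and $\hat J$ for $\tilde G$ by taking products over the simple factors.

Let $g\in\tilde G$ lift one of the classes in (1.2), and let $Z_g$ be the group of those $\beta\in Z$ for which $\beta g$ is conjugate to $g$. The class has $|Z|/|Z_g|$ lifts. The average over its centraliser in $G$ is the mean, over $\beta\in Z_g$, of the averages over the cosets $ugu^{-1}=\beta g$. Therefore
$$
I_G=\frac1{|Z|}\sum_{\alpha,\beta\in Z}J(\alpha,\beta)=\sum_{\omega\in Z^\perp}\sum_{\beta\in Z}\hat J(\omega,\beta).
$$
By Proposition 4.1, the right-hand side is unchanged when $Z$ and $Z^\perp$ are interchanged. ∎

### 4.3 Discrete theta angles

Aharony, Seiberg and Tachikawa [2] label the theories with Lie algebra $\mathfrak{su}(N)$ by a divisor $d$ of $N$ and a discrete theta angle $j\in\mathbb Z/d\mathbb Z$. The charges of the line operators of such a theory form the subgroup
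$$
L_{d,j}=\{(\omega,\beta)\in Z_N\times Z_N:\ \beta^d=1,\ \omega^{N/d}\beta^j=1\},
$$
and duality acts on these subgroups through $SL_2(\mathbb Z)$.

The theta angle weights each flux by a phase. For $\alpha=e^{2\pi ib/d}$ and $\beta\in Z_d\cap Z_r$ we take
$$
\vartheta(\alpha,\beta)=\varepsilon_d(\beta,\beta)\,\beta^b .
$$
By the proof of Proposition 4.1, the sign makes $\vartheta$ trivial on the fluxes of flat $PSU(d)$ connections, as is required of an exponentiated instanton number. Define
$$
I_{d,j}=\frac1d\sum_{\alpha\in Z_d}\ \sum_{\beta\in Z_d\cap Z_r}\vartheta(\alpha,\beta)^jJ(\alpha,\beta),
$$
so that $I_{d,0}=I_{SU(N)/Z_d}$.

**Corollary 4.2.** *We have*
$$
I_{d,j}=\sum_{\gamma\in L_{d,j}}\mathcal B_{\operatorname{ord}\gamma}.
$$
*Hence the index depends only on the isomorphism class of the group $L_{d,j}$, and is constant on $SL_2(\mathbb Z)$ orbits.*

*Proof.* Insert Proposition 4.1 with $a=bN/d$. The sum over $b$ restricts $(\omega,\beta)$ to $L_{d,j}$. It remains to check that $\varepsilon_d(\beta,\beta)^j=\varepsilon_N(\omega,\beta)$ when $(\omega,\beta)\in L_{d,j}$ and $\omega^r=\beta^r=1$.

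If $N/d$ is odd then $\varepsilon_d=\varepsilon_N$, and the orders of $\omega$ and $\beta^j$ have the same $2$-adic valuation. Both signs are then $-1$ exactly when $j$ is odd and $\varepsilon_N(\beta,\beta)=-1$.

If $N/d$ is even then $\varepsilon_N(\omega,\beta)=1$, because $\beta^d=1$. If $\varepsilon_d(\beta,\beta)^j$ were $-1$, the order of $\beta^j$ would have the same positive valuation as $r$. The relation $\omega^{N/d}=\beta^{-j}$ would give the order of $\omega$ a larger valuation, contradicting $\omega^r=1$. ∎

For example, the seven theories with Lie algebra $\mathfrak{su}(4)$ fall into two orbits. The six with cyclic $L_{d,j}$ have index $\mathcal B_1+\mathcal B_2+2\mathcal B_4$, and the remaining one has index $\mathcal B_1+3\mathcal B_2$.
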